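# Oriented Polymers: The Exponent γ Does Not Vary in the Repulsive Regime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the oriented self-avoiding walk with an energy for each parallel close encounter. Conformal perturbation theory predicts that the exponent γ varies continuously with this energy, and an early transfer matrix calculation supported the prediction. We prove that on the honeycomb lattice γ does not vary under repulsion. For every repulsive energy, infinite repulsion included, the susceptibility stays within a constant factor of that of the ordinary walk up to the critical point. The proof uses three estimates for the ordinary walk that were recently obtained on the honeycomb lattice. On the square lattice the same result holds conditionally on these estimates.

## 1 Introduction

An oriented polymer is a self-avoiding walk (SAW) whose energy depends on the relative direction of nearby steps. Call a face of the lattice a *parallel close encounter* if it lies to the left of one step and to the right of another. On the square lattice this is a plaquette with two opposite edges traversed in the same direction, as in [1, 2]. Let $m(\omega)$ be the number of such faces, and put

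$$\chi(x,\lambda_o)=\sum_\omega x^{|\omega|}e^{\lambda_o m(\omega)}. \tag{1.1}$$

Here $|\omega|$ is the number of steps, and walks are counted up to lattice translations. The repulsive regime is $-\infty\le\lambda_o\le0$. At $\lambda_o=-\infty$ only walks with $m=0$ are kept.

Cardy [1] identified the interaction with a marginal current-current perturbation and predicted the $L$-leg exponents

$$x_L=\frac{9L^2-4}{48}-2\pi\lambda L^2,\qquad \gamma=\tfrac34(2-2x_1). \tag{1.2}$$

The renormalized coupling $\lambda$ should have the sign of $\lambda_o$. Koo [2] computed these exponents on narrow strips and reported agreement, with $x_1=0.116(8)$ at $\lambda_o=-3$ against $5/48\approx0.104$ at $\lambda_o=0$. Exact enumerations [3] allowed a small variation. Later numerical work [4, 5, 6] found little sign of one, and Prellberg and Drossel [7] argued heuristically that the number of parallel encounters saturates. To our knowledge, all that had been proved in the repulsive regime is that the critical fugacity $x_c$ does not depend on $\lambda_o$ [1, 3].

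We deduce the answer from three estimates for the *ordinary* SAW. Let $c_n$ count its $n$-step configurations.

- **(H1)** $c_nx_c^n\le Cn^C$ for some $C$ and all $n\ge1$.
- **(H2)** For all $\delta,p>0$, the fraction of $n$-step walks with diameter outside $[n^{3/4-\delta},n^{3/4+\delta}]$ is $O(n^{-p})$.
- **(H3)** $\sum_{|P|\ge n}x_c^{|P|}\le n^{-3/2+o(1)}$, where the sum is over self-avoiding polygons up to translation.

On the honeycomb lattice these are results of two recent preprints. (H1) follows from the full-box susceptibility bound in [8, §3], (H2) is part of [8, Theorem 1.1], and (H3) is in the corollary on length cutoffs in [9, §1]. On the square lattice they express the standard expectations $\gamma<\infty$, $\nu=3/4$ and $\alpha=1/2$, and we assume them.

Let $\mathbb P_x$ be the law with weights proportional to $x^{|\omega|}$. Let $\Xi(r,\lambda_o)$ be the sum (1.1) at $x=x_c$, restricted to walks of diameter at most $r$. We define $\gamma$, and $x_1$ in integrated form, by

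$$\gamma=\lim_{x\uparrow x_c}\frac{\log\chi(x,\lambda_o)}{-\log(x_c-x)},\qquad 2-2x_1=\lim_{r\to\infty}\frac{\log\Xi(r,\lambda_o)}{\log r}. \tag{1.3}$$

We do not assume that these limits exist. Our statements hold for the upper and lower limits separately.

**Theorem.** *Consider the honeycomb lattice, or the square lattice with (H1)–(H3) assumed. Put $\theta=10^{-6}$. There are $c,C>0$ such that the following hold for $x_c/2\le x<x_c$.*

*(a) The $\mathbb P_x$-probability that a parallel close encounter remains after $t\ge1$ steps are removed from each end of the walk is at most $Ct^{-\theta}$. In particular, $\mathbb P_x(m>4t)\le Ct^{-\theta}$.*

*(b) For every $\lambda_o\in[-\infty,0]$,*

$$c\,\chi(x,0)\le\chi(x,\lambda_o)\le\chi(x,0). \tag{1.4}$$

*(c) The exponents $\gamma$ and $x_1$ are constant on $[-\infty,0]$.*

Thus (1.2) can hold in the repulsive regime only with $\lambda=0$.

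The proof starts by splitting the polymer, at a parallel encounter, into a loop and a walk that crosses the loop once. Two such walks on the same loop can be reconnected into two SAWs that touch and that absorb the loop. The reconnection can be done in two ways. A topological lemma shows that, for one of them, the touching positions form a sparse set.

Cutting and joining polygons is a familiar device for SAWs [10]. Lemma 1 is related to the fact that sums of non-flat planar continua have interior points [11]. Lemma 2 is a discrete form of the dimension bound for mean porous sets [12].

## 2 Polymer threading a loop

Edges have unit length, and $\chi=\chi(x,0)$. The walks that start, or end, at a given vertex have total weight at most $\chi$. Constants $c,C$ do not depend on $x$ or on the scale $\ell$ below.

A *rung* of an $n$-step walk $\omega$ is a lattice path $f$ from $\omega_i$ to $\omega_j$, with $0<i<j<n$, that shares no edge and no other vertex with $\omega$. We require it to have one edge on the square lattice, and one or two edges on the honeycomb lattice. It is *parallel* if it is attached to the left of $\omega$ at one end and to the right at the other. Its *depth* is $\min(i,n-j)$. At most four rungs have a given depth. Let $\Delta(\omega)$ be the largest depth of a parallel rung, or $0$ if there is none.

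A rung defines a polygon and a SAW,

$$P=\omega[i,j]\cup f,\qquad \eta=\omega[0,i]\cup f\cup\omega[j,n].$$

They meet exactly in $f$, and together they determine $\omega$. Call $\omega[0,i]$ the *head* and $\omega[j,n]$ the *tail* of $\eta$. Write $a=\omega_i$ and $b=\omega_j$.

Orient $P$ along $\omega$. The head lies to the right of $P$ exactly when $f$ is attached on the left at $a$, and the same holds for the tail at $b$. So the rung is parallel exactly when $P$ separates the head from the tail.

Consider the pairs $(P,\eta)$ that arise from a *deepest* parallel rung, with the head inside $P$ and $\ell\le|P|<2\ell$. Count them up to common translation, and put

$$S_\ell=\chi^{-1}\sum_{(P,\eta)}x^{|P|+|\eta|}.$$

Our main estimate is

$$S_\ell\le C\ell^{-\varepsilon/3},\qquad \varepsilon=10^{-5}. \tag{2.1}$$

Reversing $\omega$ exchanges head and tail, and a polygon that encloses $t$ vertices has length at least $c\sqrt t$. Also $|P|+|\eta|\le|\omega|+4$. Summing (2.1) over dyadic $\ell\ge c\sqrt t$ therefore gives

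$$\mathbb P_x(\Delta\ge t)\le Ct^{-\varepsilon/6}. \tag{2.2}$$

We now begin the proof of (2.1). The start of $\eta$ has at most $C\ell^2$ positions relative to $P$, so we may assume that $\ell$ is large. Put $\delta=\varepsilon/100$ and

$$k=\lceil\ell^{1-\varepsilon}\rceil,\quad N=\lceil\ell^{1+4\delta}\rceil,\quad r=k^{3/4+\delta},\quad R=(2\ell)^{3/4+\delta},\quad g=\ell^{1/10}.$$

By (H3),

$$q:=\sum_{\ell\le|P|<2\ell}x^{|P|}\le\ell^{-3/2+\delta}.$$

We discard three classes of pairs.

**Atypical pieces.** Call a walk *atypical* if it violates the diameter bounds in (H2). By (H1) and (H2), the atypical walks with at least $\ell^{1/2}$ steps have total critical weight smaller than any power of $1/\ell$.

Discard the pair if $P$, or the first $\ell^3$ steps of $\eta$, contain such a walk. To bound the loss, cut out the atypical piece. The rest of $P$, or the preceding part of $\eta$, costs a power of $\ell$ by (H1). So does the position of $\eta$, and the remainder of $\eta$ costs at most $\chi$. The contribution to $S_\ell$ is thus $O(1/\ell)$.

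For the remaining pairs, $\operatorname{diam}P\le R$. The head has at most $C\ell^2$ steps and diameter at most $R$, so it has at most $R^{1/(3/4-\delta)}\le N/2$ steps. Let $\eta^*$ be the first $N$ steps of $\eta$, or all of $\eta$ if it is shorter. Every piece of $P$ or $\eta^*$ with at most $k$ steps has diameter at most $r$.

**Short head or tail.** If either has fewer than $k$ steps, an endpoint of $\eta$ lies within distance $r$ of $P$. There are at most $C(\ell/k)r^2$ such vertices. These pairs contribute at most

$$Cq\,(N/k)\,r^2\le C\ell^{-\varepsilon/2+7\delta}\le C\ell^{-\varepsilon/3}. \tag{2.3}$$

**Arms that stay close.** Four *arms* of $k$ steps now leave $f$, two along $\eta$ and two along $P$. Since $\eta$ crosses $P$, the two kinds alternate around $f$. Each arm has diameter at least $k^{3/4-\delta}$.

Call a vector *transversal* to $f$ if it points strictly to the same side of every edge of $f$. Fix a finite set $E$ of pairwise non-parallel primitive lattice translations, with at least five of them transversal to each possible rung.

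Let $\Sigma(\mathbf e,w)$ be the strip of half-width $w$ about the line $a+\mathbb R\mathbf e$. Take $\rho=ck^{3/4-\delta}$ with $c$ small. An arm can then lie in $\Sigma(\mathbf e,2\rho)$ for at most one $\mathbf e\in E$. Hence there is a transversal $\mathbf e$ for which all four arms leave this strip.

For such an $\mathbf e$ and $w\in[\rho,2\rho]$, stop each arm when it first reaches the boundary of $\Sigma(\mathbf e,w)$. Call the pair *$\mathbf e$-good* if, for some such $w$, the four stopping points are at mutual distances at least $g$.

If the pair is not $\mathbf e$-good, alternation gives, for every $w$, a point of $P$ and a point of $\eta^*$ on the same wall and within distance $g$. At least $c\rho$ pairs of vertices in $P\times\eta^*$ are then within distance $g+2$. For given shapes of $P$ and $\eta$, the number of such pairs summed over all relative positions is at most $C\ell Ng^2$. The pairs that are good for no $\mathbf e$ therefore contribute at most

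$$Cq\,\ell Ng^2/\rho\le C\ell^{-1/25}.$$

It remains to bound the contribution of the $\mathbf e$-good pairs for each fixed $\mathbf e\in E$.

## 3 Four arms on a strip

The two lemmas of this section are deterministic.

**Lemma 1.** *Let $T$ be a polygonal tree in the plane, made of a compact arc and four arms, two from each end of the arc. Suppose that each arm ends in a horizontal ray, and that rays pointing the same way differ in height by at least $10h$. Let $Q_1,\dots,Q_4$ be the closed sectors cut out by $T$, in cyclic order. Then for $i=1$ or $i=2$ there is an interval $U\subset[-9h,9h]$ of length $h$ such that*

$$Q_i\cap\big(Q_{i+2}+(0,u)\big)\ne\emptyset\quad\text{for all }u\in U.$$

*Proof.* Let $H_s$ be the closed half-plane to the right of the vertical line with abscissa $s$. An *$i$-hook at $(s,y)$* is a polygonal path in $Q_i\cap H_s$ that starts at some $(s,y_1)$ with $|y_1-y|\le4h$, and that either ends at some $(s,y_2)$ with $|y_2-y_1|\ge h$ or goes to infinity along a ray of $T$. Its ends on the line are its *feet*.

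*Hooks exist.* Suppose that the line contains no vertex of $T$. Consider the components of the sets $\partial Q_i\cap H_s$ that meet the line within $4h$ of $(s,y)$. If none is a hook, each is a bounded path whose ends are less than $h$ apart.

In that case put $I=\{s\}\times[y,y+h]$. A component of $T\cap H_s$ that meets $I$ is a tree with at most four ends, counting rays as ends. Consecutive ends are joined by a component of some $\partial Q_i\cap H_s$. Every end is therefore reached from an end in $I$ by at most two of these paths. So the component is bounded, and it meets the line only within $2h$ of $I$.

The union $Y$ of $I$ and these components is compact, connected, and at positive distance from the rest of $T\cap H_s$. Take a path in $H_s$ that runs closely around $Y$, from just below its lowest point on the line to just above its highest. This path misses $T$, so it lies in one sector and is a hook.

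*Opposite hooks occur together.* Let $K_i$ be the closure of the set of points that have an $i$-hook. We have shown that the $K_i$ cover the plane.

The tree divides the boundary of a large rectangle into four arcs, one in each sector. Every point of the $i$th arc is an end of a vertical segment of length $h$ in $Q_i$, so this arc lies in $K_i$. Regard the four arcs as the sides of a square. By the Poincaré–Miranda theorem, the functions

$$d(\cdot,K_1)-d(\cdot,K_3),\qquad d(\cdot,K_2)-d(\cdot,K_4)$$

have a common zero $z$. Since $z$ belongs to one of the four sets, it also belongs to the opposite one. Say $z\in K_i\cap K_{i+2}$.

*Translated hooks meet.* Take an $i$-hook at $(s,y)$ and an $(i+2)$-hook at $(s',y')$, with both points near $z$. Translate the second hook by $(s-s',u)$. The starting points coincide at some $u=u_0$ with $|u_0|\le8h+|y-y'|$. The hooks meet for all $u$ in an interval of length $h$ with endpoint $u_0$, as the following cases show.

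- If both are bounded, they meet when their feet interlace. This happens on two intervals of length at least $h$, and $u_0$ is an endpoint of one of them.
- If just one is unbounded, they meet when its foot lies between the feet of the other.
- If both are unbounded, they end in different rays, whose order is fixed for $|u|<10h$. They meet on the side of $u_0$ where the feet have the opposite order.

Thus $Q_i-Q_{i+2}$ contains a vertical segment of length $h$ at abscissa $s-s'$. This difference set is closed, being a finite union of closed convex polygonal regions. Let both points tend to $z$ and pass to a subsequence. ∎

We apply the lemma to an $\mathbf e$-good pair. Rotate and scale so that $\mathbf e=(0,1)$. The tree consists of $f$ and the four stopped arms, each continued by a horizontal ray leaving the strip. The hypothesis holds whenever $10h|\mathbf e|\le g$.

For $u\in U$, the curves $\partial Q_i$ and $\partial Q_{i+2}+u\mathbf e$ then meet *inside the closed strip*. Otherwise they would be disjoint, because their rays cannot meet. Each curve would lie outside the other sector, as its rays do, and the two sectors would be disjoint.

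**Lemma 2.** *Put $M=144$ and $\kappa=1/2500$. Let $V\subset\mathbb Z$. Suppose that for each $v\in V$, and for at least half of the values $j=0,\dots,J-1$, the interval $[v-18M^j,v+18M^j]$ contains an open interval of length $2M^j$ that misses $V$. Then each block $\{nM^J,\dots,(n+1)M^J-1\}$ contains at most $M^{J(1-\kappa)}$ points of $V$.*

*Proof.* Give the block unit mass and divide it repeatedly into $M$ equal children. Put

$$p_+=\frac1M\Big(1+\frac1M\Big),\qquad p_-=\frac1M\Big(1-\frac1{3M}\Big).$$

If some child misses $V$, pass the fraction $p_+$ of the mass to each child that meets $V$. Otherwise pass $p_+$ to each of the first 18 and last 18 children, and $p_-$ to each of the other 108. The total mass never increases.

Suppose that $v$ has an empty interval at level $j$, and consider the child of size $M^j$ that contains $v$. Either it is one of the 36 outer children, or the empty interval contains another child of the same parent. In both cases it receives the fraction $p_+$. So each $v\in V$ in the block ends with mass at least $(p_+p_-)^{J/2}$. Finally, $M^2p_+p_->1.0046>M^{2\kappa}$. ∎

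## 4 Exchange of arms

Fix $\mathbf e$. For a polygon $P$ in a fixed position, let $W(P)$ be the sum of $x^{|\eta|}$ over the $\mathbf e$-good pairs $(P,\eta)$. We must bound $S=\chi^{-1}\sum_Px^{|P|}W(P)$. By the Cauchy–Schwarz inequality,

$$S^2\le q\,\chi^{-2}\sum_{(P,\eta,\eta')}x^{|P|+|\eta|+|\eta'|}, \tag{4.1}$$

where both $(P,\eta)$ and $(P,\eta')$ are $\mathbf e$-good. The walks $\eta$ and $\eta'$ may intersect. Write $f',a',b'$ for the rung of $\eta'$ and its ends.

**Nearby rungs.** Suppose that $f'$ is within $4k$ steps of $f$ along $P$. Then $\eta'^*$ comes within distance $Cr$ of $a$. Since $\eta'^*$ is covered by $\lceil N/k\rceil$ sets of diameter at most $r$, each shape of $\eta'$ has at most $C(N/k)r^2$ such positions. By (2.3), these triples contribute at most $C\ell^{-\varepsilon/3}S$ to (4.1).

**Reconnection.** Now suppose that both arcs between the rungs have more than $4k$ steps. Choose an orientation of $P$, and let it pass through $f,A,f',A'$ in this order. Define two walks:

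- $\alpha$ follows the head of $\eta$, then $P$ from $a$ to $b'$, then the tail of $\eta'$;
- $\beta$ follows the head of $\eta'$, then $P$ from $a'$ to $b$, then the tail of $\eta$.

Both are self-avoiding, because heads lie inside $P$ and tails outside. The arc $A$ is used by $\alpha$, and $A'$ by $\beta$. Each rung is used by both walks or by neither. Hence

$$x^{|P|+|\eta|+|\eta'|}\le x^{|\alpha|+|\beta|}. \tag{4.2}$$

Near $f$, the walks $\alpha$ and $\beta$ bound two opposite sectors of the tree of Section 3. The two orientations of $P$ give the two opposite pairs.

Let $J$ be the largest integer with $20M^{J-1}|\mathbf e|\le g$. Apply Lemma 1 to $(P,\eta)$ with $h=2M^j$ for each $j<J$. One opposite pair satisfies its conclusion for at least half of these $j$. We choose the corresponding orientation.

Choose times $\sigma,\tau$, both multiples of $k$, such that $\alpha_\sigma\in A$ and $\beta_\tau\in A'$ are at least $k$ steps from the ends of these arcs. At most $C(N/k)^2$ pairs $(\sigma,\tau)$ can occur. Let $\alpha^-$ be the part of $\alpha$ up to time $\sigma$, and let $\beta^+$ be the part of $\beta$ from time $\tau$ on.

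Fix a representative for each shape of walk. Translate the triple so that $\alpha$ is its representative. Then $\beta$ is its representative shifted by some lattice vector $v$. The *record* of the triple consists of the two shapes, $\sigma$, $\tau$ and $v$.

**Each record comes from at most 16 triples.** It suffices to recover $f$ and $f'$. If $f$ is used, it equals $\alpha^-\cap\beta^+$. If it is unused, $\alpha^-$ and $\beta^+$ are disjoint, and they are an initial and a final part of the walk $\omega$ that produced $(P,\eta)$.

Take two triples of the second kind with the same record, with walks $\omega^1,\omega^2$ and rungs $f_1,f_2$. The rung $f_2$ joins interior vertices of $\alpha^-$ and $\beta^+$, so $\omega^1$ uses none of its edges. If $f_2$ has a middle vertex, that vertex has degree three and could lie on $\omega^1$ only as an endpoint. This is impossible, since $\omega^1$ and $\omega^2$ have the same endpoints.

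Thus $f_2$ is a parallel rung of $\omega^1$, with the same depth as in $\omega^2$. The same holds with the indices exchanged. Both rungs are deepest, so their depths agree, and there are at most four choices of $f$. The same argument, applied to the other parts of $\alpha$ and $\beta$, leaves at most four choices of $f'$.

**Few vectors $v$ occur.** Fix the two shapes, $\sigma$ and $\tau$, and let $V$ be the set of vectors that occur with them. Both walks start inside $P$, so $V$ lies in a disc of radius $R$. Let $D\subset\mathbb R^2$ be the set of all real shifts of the second representative for which $\alpha^-$ and $\beta^+$ intersect.

Every $v\in V$ is a limit of points $v+u\mathbf e\notin D$. This is clear if the curves are disjoint at $v$. Otherwise they share only $f$ and do not cross there. Near each end of $f$ they lie in opposite closed half-planes, bounded by the line of the end edge. Since $\mathbf e$ is transversal to $f$, a small shift along $\mathbf e$ with the appropriate sign separates them.

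Consequently, an open segment in $D$ parallel to $\mathbf e$ contains no point of $V$.

On the other hand, the parts of the two chosen sector boundaries inside the strip belong to $\alpha^-$ and $\beta^+$. By Section 3, for each $v\in V$ and at least half of the $j<J$, we have $v+U\mathbf e\subset D$ for an interval $U\subset[-18M^j,18M^j]$ of length $2M^j$. Lemma 2 therefore applies to $V$ on every lattice line parallel to $\mathbf e$. The lattice points of the disc are covered by $CR^2/M^J$ blocks, and $M^J\ge cg$. Hence

$$|V|\le CR^2g^{-\kappa}. \tag{4.3}$$

By (4.2), the sum over the two shapes costs at most $\chi^2$. Since $g^{-\kappa}=\ell^{-4\varepsilon}$, the triples with distant rungs contribute to (4.1) at most

$$Cq\,(N/k)^2R^2g^{-\kappa}\le C\ell^{2\varepsilon+11\delta-4\varepsilon}\le C\ell^{-\varepsilon}.$$

We conclude that $S^2\le C\ell^{-\varepsilon/3}S+C\ell^{-\varepsilon}$, so $S\le C\ell^{-\varepsilon/3}$. This proves (2.1) and (2.2).

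## 5 Exponents $\gamma$ and $x_1$

*Proof of (a).* Suppose that a parallel close encounter $F$ remains after $t+4$ steps are removed from each end of an $n$-step walk $\omega$. Extend its two steps to maximal runs of $\omega$ along the boundary of $F$. The runs go around $F$ in opposite senses, so they are vertex-disjoint. Each has at most three steps.

One of the gaps between the runs has one edge on the square lattice, and at most two edges on the honeycomb lattice. By maximality, $\omega$ uses none of these edges. A middle vertex of the gap therefore cannot lie on $\omega[1,n-1]$. At each end, the gap is attached to the side of the walk on which $F$ lies. So it is a parallel rung of $\omega[1,n-1]$, of depth at least $t$.

A walk of positive length has at most nine extensions by one step at each end. The probability in question is thus at most $9\,\mathbb P_x(\Delta\ge t)$, and (2.2) gives the first claim. The second follows because each removed step borders two faces.

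*Proof of (b).* Fix $t$ so that the probability in (a) is at most $1/2$. Outside that event, a walk either has fewer than $2t$ steps or is a walk with $m=0$ extended by $t$ steps at each end. Therefore

$$\tfrac12\chi(x,0)\le C+4^{2t}\chi(x,-\infty).$$

Since $\chi(x,-\infty)\ge1$ and $\chi(x,\lambda_o)$ is increasing in $\lambda_o$, we obtain (1.4).

*Proof of (c).* The claim for $\gamma$ follows from (1.4). For $x_1$, take any small $\delta>0$. The walks that violate the bounds in (H2) have finite total critical weight. By (H1), at $x=x_ce^{-1/n}$ the walks longer than $n^{1+\delta}$ have bounded total weight. For every $\lambda_o\le0$ it follows that

$$e^{-1}\,\Xi(n^{3/4-\delta},\lambda_o)-C_\delta\le\chi(x_ce^{-1/n},\lambda_o)\le\Xi(n^{3/4+2\delta},\lambda_o)+C_\delta.$$

Taking logarithms, and letting $n\to\infty$ and then $\delta\to0$, gives $\gamma=\frac34(2-2x_1)$. So $x_1$ is constant too. ∎

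The result also covers the fixed-length form of the prediction. Suppose that the $n$-step partition function at some $\lambda_o\le0$ equals $x_c^{-n}n^{\gamma'-1+o(1)}$. Then $\gamma'\ge1$, by (1.4) and the standard bound $c_n\ge x_c^{-n}$. Summing over $n$ gives $\gamma'=\gamma$, the exponent of the ordinary walk.

## 6 Conclusion

On the honeycomb lattice, repulsion between parallel strands changes the susceptibility by at most a constant factor. The predicted variation of $\gamma$ and $x_1$ does not occur. By (1.4), the same holds for any repulsive energy that vanishes on walks with no parallel close encounter.

On the square lattice our result is conditional. It shows that the variation reported in [2] is incompatible with the standard description (H1)–(H3) of the ordinary walk. Given that description and the usual relation between strip amplitudes and planar exponents, the observed shift of $x_1$ must be a finite-width effect.

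We have not treated the strip amplitudes themselves, the exponents with $L\ge2$, or the attractive regime. Our value of $\theta$ should also be far from optimal. Heuristically, a parallel encounter is a four-leg event, which suggests the exponent $\nu(x_4-2)=11/16$.
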